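\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0.15em,topsep=0.3em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\act}{\curvearrowright}

\title{A short proof of finite asymptotic dimension for\\
bounded-to-one commutative monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
We give a short, self-contained proof of R.~Wang's theorem that a
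bounded-to-one action of a finitely generated commutative monoid of rank
$r$ has asymptotic dimension at most $(3^{r+1}-3)/2$. The proof is a single
greedy marker construction that treats free and non-free points alike. It
gives the bound $3^r-1$ and applies directly to Borel asymptotic dimension.
\end{abstract}

\section{Introduction}

An equivalence relation on a standard Borel space is \emph{hyperfinite}
when it is the union of an increasing sequence of Borel equivalence
relations with finite classes. A question of Weiss \cite{Weiss} asks if the
orbit relations of Borel actions of countable amenable groups always have
this property. In \cite{JKL}, Jackson, Kechris and Louveau settled the case
of finitely generated groups of polynomial growth. In \cite{GJ}, Gao and
Jackson settled the case of abelian groups. In \cite{CJMST}, Conley,
Jackson, Marks, Seward and Tucker-Drob adapted Gromov's asymptotic
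dimension \cite{Gromov} to the Borel setting and showed that, for locally
finite graphs, its finiteness implies hyperfiniteness.

In \cite{SWY}, Shinko, Weilacher and Yu extended the Gao--Jackson theorem
to bounded-to-one actions of commutative monoids. For finitely generated
monoids they obtained finite Borel asymptotic dimension when the action is
free (see also \cite{GHZ1}), and they asked about the general case. In
\cite[Theorem~1.1]{Wang}, R.~Wang answered the question by bounding the
asymptotic dimension by $(3^{r+1}-3)/2$, where $r$ is the rank of the
monoid. In \cite{WYZ}, J.~Wang, Yu and Zhu independently obtained the sharp
bound $r$. In \cite[Theorem~1.3]{GHZ2}, Gao, Hu and Zou used marker sets on
the whole space to characterize when finitely many commuting
countable-to-one Borel functions generate a graph of finite strong Borel
asymptotic dimension. That theorem also yields finiteness for
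bounded-to-one functions, but it states no bound in terms of the rank.

In this paper, we give a direct proof of R.~Wang's theorem, with a somewhat
smaller constant.

\begin{theorem}\label{thm:main}
If a finitely generated commutative monoid $M$ of rank $r$ acts on a set
$X$ by bounded-to-one maps, then
\[
 \asdim(M\act X)\le 3^r-1\le\frac{3^{r+1}-3}{2}.
\]
\end{theorem}

Our construction is Borel when the action is. So the two known consequences
below follow without the comparison of Borel and classical dimension in
\cite[Corollary~5.16]{SWY}.

\begin{corollary}\label{cor:borel}
If the action in Theorem~\ref{thm:main} is a Borel action on a standard
Borel space, then $\asdim_B(M\act X)\le3^r-1$.
\end{corollary}

\begin{corollary}[{\cite[Theorem~1.5]{SWY}}]\label{cor:hyperfinite}
The orbit equivalence relation of a bounded-to-one Borel action of a
countable commutative monoid is hyperfinite.
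\end{corollary}

The proofs in \cite{Wang} and \cite{WYZ} share a plan. They make the monoid
cancellative, using the Hilbert basis theorem or R\'edei's theorem, and
remove torsion from its group completion. They then split $X$ into a
locally free part and finitely many sets on which a relation holds, and
treat the latter by induction on rank and the finite union theorem. We need
none of these steps. On the other hand, we do not recover the sharp
constant of \cite{WYZ}.

The closest argument to ours is the one for the locally free part in
\cite[Section~6]{Wang}. There a coloring of $X$ is pulled back to a window
in $\ZZ^r$, markers are chosen greedily, and a box is shown to contain at
most $3^r$ of them. Local freeness makes the pulled-back coloring proper.
Our observation is that it need not be proper. For an arbitrary coloring
the box may contain many markers, but they have at most $3^r$
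\emph{colors}, and nearby markers of the same color name the same point of
$X$. By taking the window in the group completion itself, we also avoid
the algebraic reductions.

The other ingredients are older. The greedy passage from a coloring to a
maximal independent set is used by Kechris, Solecki and Todorcevic
\cite{KST}. Packing bounds for markers of group actions, free or not,
appear in \cite{JKL} and \cite[Section~5]{CJMST}. The method of coloring a
power of the graph and then applying a local rule was developed in
descriptive combinatorics by Bernshteyn \cite{Ber}. It was carried over to
monoids, by translating windows into the monoid, in
\cite[Section~3]{SWY}.

\section{Preliminaries}

Let $(M,+,0)$ be a commutative monoid with a finite generating set $S$, and
let $\ell(m)$ be the word length of $m\in M$. An action $M\act X$ satisfies
$0x=x$ and $(m+n)x=m(nx)$. Its \emph{Schreier graph} joins $x$ to $ax$
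whenever $a\in S$ and $ax\ne x$. We write $d$ for the path metric of this
undirected graph, with value $\infty$ between components, and $B(x,s)$ for
its closed balls. Note that $d(x,mx)\le\ell(m)$.

The action is \emph{bounded-to-one} if each map $x\mapsto mx$ has fibers of
bounded finite size. In that case there is $K$ such that every $a\in S$ is
at most $K$-to-one, and the Schreier graph has degree at most $|S|(K+1)$.

\begin{definition}[\cite{CJMST}]\label{def:asdim}
We have $\asdim(M\act X)\le n$ if for each integer $s\ge1$ there is an
equivalence relation on $X$ whose classes have uniformly bounded diameter
and such that no ball $B(x,s)$ meets more than $n+1$ classes. For a Borel
action, $\asdim_B(M\act X)\le n$ means that these relations can be taken
Borel.
\end{definition}

Let $\Gamma=M^{\gp}$ be the group completion, with canonical homomorphism
$m\mapsto\bar m$. By its construction, every element of $\Gamma$ has the
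form $\bar m-\bar n$, and
\begin{equation}\label{eq:completion}
 \bar m=\bar n\quad\Longleftrightarrow\quad
 m+u=n+u\ \text{ for some }u\in M.
\end{equation}
Write $\Gamma=\ZZ^r\times T$ with $T$ finite; the integer $r$ is the
\emph{rank} of $M$. Let $|g|$ be the word length of $g\in\Gamma$ in the
generators $\pm\bar a$, $a\in S$. We use the balls and boxes
\[
 \Gamma_n=\{g\in\Gamma:|g|\le n\},\qquad
 C_n=\{-n,\ldots,n\}^r\times T.
\]
Each of these is an increasing sequence of finite symmetric sets with union
$\Gamma$.

\section{Charts from the group completion}

Although $\Gamma$ need not act on $X$, any finite window of $\Gamma$ can be
mapped into the forward orbit of each point, so that nearby points see
translates of the same picture. These maps need not be injective.

\begin{lemma}[Charts]\label{lem:charts}
For every integer $L\ge0$ there is a map $\sigma:\Gamma\to M$ such that, in
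any action $M\act X$, the points $x[g]:=\sigma(g)x$ have the following
properties.
\begin{enumerate}
\item If $|g|\le L$, then $d(x[0],x[g])\le|g|$.
\item If $d(x,y)\le s$, there is $h\in\Gamma_s$ such that $y[g]=x[g+h]$
whenever $|g|\le L-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the finitely many elements of $\Gamma_L$ over a common denominator:
choose $b\in M$ and $\tau:\Gamma_L\to M$ with
$g=\overline{\tau(g)}-\bar b$ for all $g\in\Gamma_L$. If $a\in S$ and
$g,g+\bar a\in\Gamma_L$, then $\tau(g+\bar a)$ and $\tau(g)+a$ have the
same image in $\Gamma$. By~\eqref{eq:completion}, they become equal after
adding some $u_{g,a}\in M$. Let $u$ be the sum of these finitely many
elements $u_{g,a}$. Set $\sigma(g)=\tau(g)+u$ on $\Gamma_L$ and
$\sigma(g)=0$ elsewhere. For $a$ and $g$ as above we get
$\sigma(g+\bar a)=\sigma(g)+a$, so commutativity gives
\begin{equation}\label{eq:chart}
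 (ax)[g]=x[g+\bar a]=a(x[g])
 \qquad(x\in X,\ a\in S,\ g,g+\bar a\in\Gamma_L).
\end{equation}

For (i), a shortest path from $0$ to $g$ in the Cayley graph of $\Gamma$
stays in $\Gamma_L$. By the second equality in~\eqref{eq:chart}, the map
$x[\,\cdot\,]$ sends its consecutive vertices to equal or adjacent points.

For (ii), take a path $y=z_0,z_1,\ldots,z_n=x$ with $n\le s$. For each
$i\ge1$ there is $a\in S$ with $z_{i-1}=az_i$ or $z_i=az_{i-1}$. Put
$e_i=\bar a$ in the first case and $e_i=-\bar a$ otherwise. The first
equality in~\eqref{eq:chart} gives $z_{i-1}[g]=z_i[g+e_i]$ whenever
$|g|<L$. Applying this for $i=1,\ldots,n$ in turn proves (ii) with
$h=e_1+\cdots+e_n$.
\end{proof}

\section{Markers for arbitrary colorings}

Fix positive integers $k,R,q$ with $C_{3k}\subseteq\Gamma_R$. Given any
function $\chi:\Gamma\to\{1,\ldots,q\}$, define its \emph{markers} by
recursion on the color $\chi(g)$:
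\[
 g\text{ is a marker}\quad\Longleftrightarrow\quad
 g+C_{2k}\text{ contains no marker of color strictly less than }\chi(g).
\]
This is the rule of \cite[Lemma~6.1]{Wang}, and the count below uses the
same subdivision of a box. The difference is that we assume nothing about
$\chi$ and count colors instead of markers.

\begin{lemma}[Few marker colors]\label{lem:markers}
Let $\chi,\chi':\Gamma\to\{1,\ldots,q\}$ be arbitrary functions.
\begin{enumerate}
\item The box $C_{2k}$ contains a marker of $\chi$.
\item The markers of $\chi$ in $C_{3k}$ have at most $3^r$ different
colors.
\item If $\chi(g+v)=\chi'(g'+v)$ for all $v\in\Gamma_{qR}$, then $g$ is a
marker of $\chi$ if and only if $g'$ is a marker of $\chi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Either $0$ is a marker, or $C_{2k}$ contains a marker of smaller color.

(ii) Two markers that differ by an element of $C_{2k}$ have the same color,
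since otherwise the one of larger color would not be a marker. So all
markers in a translate of $C_k$ have the same color. The box $C_{3k}$ is
covered by the $3^r$ translates of $C_k$ by
$\{-2k,0,2k\}^r\times\{0\}$.

(iii) We show by induction on $i$ that agreement for $v\in\Gamma_{iR}$
suffices when $\chi(g)\le i$. For $i=0$ there is nothing to prove. Let
$i\ge1$. Since $C_{2k}\subseteq\Gamma_R$, the conditions
$\chi(g+w)<\chi(g)$ and $\chi'(g'+w)<\chi'(g')$ hold for the same
$w\in C_{2k}$. For each such $w$ we have $\chi(g+w)\le i-1$, and the
colorings around $g+w$ and $g'+w$ agree to radius $(i-1)R$. By induction,
$g+w$ is a marker of $\chi$ exactly when $g'+w$ is a marker of $\chi'$. The
rule therefore makes the same decision at $g$ and at $g'$.
\end{proof}

\section{From markers to a partition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $s\ge1$, choose positive integers $k$ and $R$ with
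$\Gamma_s\subseteq C_k$ and $C_{3k}\subseteq\Gamma_R$. The graph joining
distinct points of $X$ at distance at most $2R$ has bounded degree, so it
has a proper coloring $c:X\to\{1,\ldots,q\}$ for some finite $q$. Thus $c$
is injective on every ball of radius $R$. Apply Lemma~\ref{lem:charts} with
$L=(q+1)R+s$, and give each $x\in X$ the coloring
\[
 \chi_x(g)=c(x[g])\qquad(g\in\Gamma).
\]

\paragraph{The partition.}
By Lemma~\ref{lem:markers}(i), $\chi_x$ has a marker in $C_{2k}$. Let $g_x$
be the first one in a fixed ordering of $C_{2k}$, and put
\[
 f(x)=x[g_x].
\]
Then $d(x,f(x))\le D:=\max\{\ell(\sigma(g)):g\in C_{2k}\}$, so the fibers
of $f$ have diameter at most $2D$. It remains to show that $f$ takes at
most $3^r$ values on each ball $B(x,s)$.

\paragraph{The count.}
Let $y\in B(x,s)$, and take $h\in\Gamma_s\subseteq C_k$ from
Lemma~\ref{lem:charts}(ii). Since $|g_y|\le R$,
\[
 y[g_y+v]=x[g_y+h+v]\qquad(v\in\Gamma_{qR}).
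\]
Applying $c$ and using Lemma~\ref{lem:markers}(iii), we see that $g_y+h$ is
a marker of $\chi_x$. It lies in $C_{2k}+C_k=C_{3k}$, and the case $v=0$
reads $f(y)=x[g_y+h]$. Hence
\[
 f(B(x,s))\subseteq Z:=\{x[g]:g\in C_{3k}\text{ is a marker of }\chi_x\}.
\]
By Lemma~\ref{lem:markers}(ii), $c$ takes at most $3^r$ values on $Z$. By
Lemma~\ref{lem:charts}(i), $Z$ lies in $B(x[0],R)$, where $c$ is injective.
Therefore $|Z|\le3^r$.
\end{proof}

\begin{remark}[Order of choices]
The parameters are chosen in the order $s,k,R,q,L,\sigma$. This is possible
because $c$ only has to be injective on balls of radius $R$, and not on the
larger windows read by the marker rule; compare
\cite[Remark~6.3]{Wang}. The fiber bound $K$ is used only to bound $q$. In
particular, $D$ can be chosen to depend only on $M$, $S$, $K$ and $s$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
A Borel graph of degree at most $\Delta<\infty$ has a Borel proper coloring
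with $\Delta+1$ colors \cite[Proposition~4.6]{KST}. The graph colored above
is a power of a locally finite Borel graph, hence Borel, so we may take $c$
Borel. By Lemma~\ref{lem:markers}(iii), $g_x$ is determined by the finitely
many values $c(\sigma(g)x)$ with $g\in\Gamma_L$. Thus $f$ is Borel, and so
is the equivalence relation $f(x)=f(y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperfinite}]
We argue as in \cite{WYZ}. By \cite[Theorem~1.10]{CJMST}, if
$G_0\subseteq G_1\subseteq\cdots$ are locally finite Borel graphs on a
standard Borel space, each of finite Borel asymptotic dimension, then the
union of their connectedness relations is hyperfinite. Exhaust the monoid
by finite sets $S_0\subseteq S_1\subseteq\cdots$, and let $G_j$ be the
Schreier graph given by $S_j$. Corollary~\ref{cor:borel}, applied to the
submonoid generated by $S_j$, shows that $G_j$ has finite Borel asymptotic
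dimension. The union of the connectedness relations of the $G_j$ is the
orbit equivalence relation.
\end{proof}

\end{document}
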